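\documentclass[11pt]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,xspace}
\usepackage[colorlinks]{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\sepa}{\begin{center}\rule{.4\hsize}{.6pt}\end{center}\medskip}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\inv}{^{-1}}
\newcommand{\se}{\subseteq}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
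\newcommand{\fin}{_{\mathrm{fin}}}
\newcommand{\cat}{{\upshape CAT(0)}\xspace}
\DeclareMathOperator{\Isom}{Is}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Borel density without properness]{Lattices and non-positively curved spaces:\\ Borel density without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric Borel density theorem of Caprace and Monod is proved for all complete \cat spaces, with no assumption of properness, dimension or separability. Minimality is shown to pass to lattices unconditionally, and the obstruction coming from a Euclidean factor is determined exactly. In contrast, density of normal subgroups, and hence of invariant random subgroups, fails even for proper spaces when no bound on the dimension is imposed.
\end{abstract}
\maketitle

\section{Introduction}
Borel's density theorem~\cite{Borel} says that algebraic geometry cannot tell a lattice from the semi-simple group around it. In non-positive curvature, convex sets and points at infinity take over the role of algebraic subgroups. Consider a group $G$ acting by isometries on a complete \cat space $X$. A subset of $X$ is \textbf{$G$-minimal} if it is minimal amongst the non-empty closed convex $G$-invariant subsets. The action is \textbf{minimal} if $X$ itself is $G$-minimal, and \textbf{geometrically dense} if moreover $G$ fixes no point of the visual boundary $\bd X$.

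Caprace and Monod proved that geometric density passes from a locally compact group to its lattices, provided $X$ is \emph{proper} and has no Euclidean factor~\cite[Theorems~1.1 and~2.4]{CMd}. Duchesne, Glasner, Lazarovich and L\'ecureux~\cite{DGLL} later treated invariant random subgroups. They assume that $X$ either has finite telescopic dimension or is proper with finite-dimensional Tits boundary. Many natural spaces escape both results, for instance:

\begin{itemize}
\item[---] spaces of $L^2$-maps with values in a \cat space, which appear whenever an action is induced;
\item[---] symmetric spaces of infinite rank and convex subsets of Hilbert spaces;
\item[---] cube complexes that are neither locally finite nor finite-dimensional.
\end{itemize}

\noindent This leaves two questions.

\begin{itemize}
\item[(a)] \emph{Does density of lattices require any finiteness condition on the space?}
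\item[(b)] \emph{Does density of invariant random subgroups require one?}
\end{itemize}

\noindent We show that the answer is no for~(a) and yes for~(b).

\sepa

\noindent\textbf{Geometric Borel density.}
Throughout, Euclidean factors are allowed to be Hilbert spaces of any dimension. A subgroup $\Gamma$ of a locally compact group $G$ has \textbf{finite covolume} if it is closed and $G/\Gamma$ carries an invariant Radon probability measure. Lattices, uniform or not, are the main examples.

\begin{thm}\label{thm:main}
Let $X$ be any complete \cat space without Euclidean factor. Let $G$ be a locally compact group with a continuous, geometrically dense isometric action on $X$.

Then every subgroup of finite covolume in $G$ is geometrically dense.
\end{thm}

The proof in~\cite{CMd} begins by excluding fixed points at infinity for all co-amenable subgroups, following Adams--Ballmann~\cite{AB}. Compactness then provides a minimal set, which is shown to be the whole space. For general spaces the first of these steps is false (Example~\ref{ex:cone}) and compactness is not available. We keep the idea of averaging convex functions, which is common to~\cite{AB, CMd, DGLL}, but we prove the two halves of the conclusion independently. Each of them comes in a stronger form.

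\sepa

\noindent\textbf{Minimal sets.}
The half concerning minimality needs no hypothesis at all on the action. Euclidean factors and fixed points at infinity are both permitted. Two closed convex sets are called \textbf{parallel} if the distance to each of them is constant on the other.

\begin{thm}\label{thm:minimal}
Let $G$ be a locally compact group acting continuously by isometries on a complete \cat space and let $\Gamma<G$ have finite covolume.
\begin{enumerate}
\item Every $G$-minimal set is $\Gamma$-minimal.
\item Every $\Gamma$-minimal set is parallel to a $G$-minimal set.
\end{enumerate}
\end{thm}

This goes beyond the density theorem of~\cite{CMd} already for proper spaces. The case of~(i) for finitely generated lattices in the full isometry group of a proper cocompact minimal space is~\cite[Theorem~3.14]{CMd}. For Hilbert spaces, with affine subspaces in place of convex sets, a statement of the same kind goes back to Neretin; see~\cite{BPV}. One cannot have equality in~(ii), as the trivial subgroup of a compact group shows.

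As in the algebraic setting, it follows that the lattice determines the action.

\begin{cor}\label{cor:unique}
Let $\Gamma<G$ have finite covolume and let $G$ act continuously and minimally by isometries on complete \cat spaces $X$ and $X'$ without Euclidean factor.

Then every $\Gamma$-equivariant isometry from $X$ onto $X'$ is $G$-equivariant. Moreover, the centraliser of $\Gamma$ in $\Isom(X)$ is trivial.
\end{cor}

\sepa

\noindent\textbf{The Euclidean factor.}
The lattice $\ZZ^2<\Isom(\RR^2)$ shows that the one remaining assumption on $X$ in Theorem~\ref{thm:main} cannot simply be omitted. We can however say precisely what happens without it. If $E$ is the maximal Euclidean factor of $X$, then the linear part of the $G$-action on $E$ is an orthogonal representation. Let $E\fin$ be the closed span of its finite-dimensional subrepresentations.

\begin{thm}\label{thm:infinity}
Let $G$ be a locally compact group with a continuous, geometrically dense isometric action on a complete \cat space $X$. Let $\Gamma<G$ have finite covolume.

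Then all $\Gamma$-fixed points of $\bd X$ belong to $\bd E\fin$.
\end{thm}

Thus any failure of Borel density is already visible in some $\RR^n$.

\begin{cor}\label{cor:criterion}
For a subgroup $\Gamma$ of finite covolume in a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item Every continuous, geometrically dense isometric action of $G$ on a complete \cat space remains geometrically dense when restricted to $\Gamma$.
\item The same holds for actions on the spaces $\RR^n$.
\item The continuous cohomology $\mathrm{H}^1(G,W)$ vanishes for every non-trivial irreducible finite-dimensional continuous orthogonal representation $W$ with $W^\Gamma\neq 0$.
\end{enumerate}
\end{cor}

The geometric ingredient here is a splitting principle (Proposition~\ref{prop:splitting}). An affine function on a minimal space need not come from a Euclidean factor, but it does when its translates span a finite-dimensional space.

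\sepa

\noindent\textbf{Normal and random subgroups.}
An \textbf{invariant random subgroup} of a second countable locally compact group is a conjugation-invariant Borel probability measure on the Chabauty space of its closed subgroups. Both lattices and closed normal subgroups provide examples. The following part of~\cite{DGLL} survives in general.

\begin{thm}\label{thm:IRS}
Let $G$ be a second countable locally compact group acting continuously and minimally by isometries on a complete \cat space $X$, and let $\mu$ be an invariant random subgroup.

Then, for $\mu$-almost every $H$, either there is no $H$-minimal set, or there is an $H$-equivariant splitting $X\cong M\times T$ with $H$ acting minimally on $M$ and trivially on $T$.
\end{thm}

Suppose that $X\neq\RR$ is irreducible and proper \emph{with finite-dimensional Tits boundary}. Then non-trivial normal subgroups of a geometrically dense group of isometries are geometrically dense~\cite[Theorem~1.10]{CMs}, and~\cite{DGLL} extends this to invariant random subgroups. In view of Theorem~\ref{thm:main}, one might expect the condition on the dimension to be superfluous. It is not.

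\begin{thm}\label{thm:counter}
There is an irreducible proper \cat space $Z\neq\RR$, a finitely generated geometrically dense group $\Lambda<\Isom(Z)$ and an infinite Abelian normal subgroup $N\lhd\Lambda$ such that $N$ admits no minimal set and fixes a point in $\bd Z$.
\end{thm}

The example is found inside Farley's cube complex for R.~Thompson's group $V$.

\section{Notation and preliminaries}\label{sec:prelim}
From now on $X$ is a complete \cat space, $x_0\in X$ is a base-point and all actions are isometric. Geodesic segments $c:[0,1]\to X$ have constant, possibly zero, speed. A map is \textbf{affine} if it sends geodesics to geodesics. We shall constantly use that the metric and the distance to a convex set are convex functions, and that \emph{for a minimal action, every invariant continuous convex function is constant} (consider its sublevel sets).

For a point $z$ and a geodesic $c$, the \cat inequality reads
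\begin{equation}\label{eq:CN}
\delta(z,c):=\tfrac12 d(z,c(0))^2+\tfrac12 d(z,c(1))^2-\tfrac14 d(c(0),c(1))^2-d(z,c(\tfrac12))^2\ \geq\ 0.
\end{equation}
Any four points satisfy Reshetnyak's inequality (see~\cite[\S\,2]{Sturm}):
\begin{equation}\label{eq:quad}
d(x,y')^2+d(x',y)^2\ \leq\ d(x,y)^2+d(x',y')^2+2\,d(x,x')\,d(y,y').
\end{equation}
In particular, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. We also quote the following facts.

\begin{itemize}
\item[(F1)] There is a splitting $X\cong E\times X_0$, respected by all isometries, where $E$ is a Hilbert space and $X_0$ has no Euclidean factor. The \textbf{Clifford translations} of $X$, that is, the surjective isometries of constant displacement, are the translations of $E$~\cite[II.6.15]{BH}.
\item[(F2)] A chain of non-empty bounded closed convex sets has non-empty intersection~\cite[Theorem~14]{Monod}.
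\item[(F3)] If a group $H$ admits a minimal set, then the union of all $H$-minimal sets is closed and convex. It splits equivariantly as $M\times T$, where $H$ acts minimally on $M$ and trivially on $T$ (\cite[Remarks~39]{Monod}, \cite[Theorem~4.3]{CMs}).
\item[(F4)] If $X$ is proper, a group without fixed point in $\bd X$ admits a minimal set~\cite[Proposition~4.1]{CMs}.
\end{itemize}

\begin{lem}\label{lem:clifford}
An affine map $\tau:X\to X$ such that $d(x,\tau x)$ does not depend on $x$ preserves distances.
\end{lem}

\begin{proof}
Let $a$ be the displacement. Given $x,x'$ with midpoint $m$, put $\ell=d(x,x')$ and $\ell'=d(\tau x,\tau x')$. Applying~\eqref{eq:CN} twice and then~\eqref{eq:quad}, we obtain
$$a^2=d(m,\tau m)^2\leq \tfrac14\big(2a^2+d(x,\tau x')^2+d(x',\tau x)^2-\ell^2-\ell'^2\big)\leq a^2-\tfrac14(\ell-\ell')^2.\qedhere$$
\end{proof}

Let $\sC(X)$ be the set of convex $1$-Lipschitz functions on $X$, with the topology of pointwise convergence. Let $\sC_0(X)$ be its quotient by the constants, topologised as the subspace of functions vanishing at $x_0$. Isometries act on both spaces by homeomorphisms, \emph{via} $gf=f\circ g\inv$.

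We use Radon measures on these spaces, so that no separability is needed. The support of such a measure has full measure. A continuous map sends a Radon probability measure to another one, and sends the support into the support. A Radon probability measure $\nu$ on $\sC(X)$ or $\sC_0(X)$ has an \textbf{average}
$$F_\nu(x)=\int\big(f(x)-f(x_0)\big)\,d\nu(f),$$
which is a convex $1$-Lipschitz function on $X$.

\begin{lem}\label{lem:average}
If $F_\nu$ is constant, then every element of $\supp\nu$ is affine.
\end{lem}

\begin{proof}
Let $m$ be the midpoint of $x,y\in X$. The function $f\mapsto f(x)+f(y)-2f(m)$ is continuous, non-negative and has zero integral. It therefore vanishes on $\supp\nu$.
\end{proof}

\section{Minimal sets}
\subsection{Invariant random convex functions}
Both parts of Theorem~\ref{thm:minimal} rest on the following statement, in which $G$ is an abstract group and no integrability is assumed.

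\begin{thm}\label{thm:random}
Suppose that $G$ acts minimally on $X$. Then the support of any $G$-invariant Radon probability measure $\nu$ on $\sC(X)$ consists of constant functions.
\end{thm}

\begin{proof}
Fix $g\in G$ and $x\in X$, and let $\theta_n:\RR\to[-n,n]$ be the nearest point projection. By invariance of $\nu$,
$$\int\big(\theta_n(f(gx))-\theta_n(f(x))\big)\,d\nu(f)=0.$$
The integrand is bounded in absolute value by $d(gx,x)$ and tends pointwise to $f(gx)-f(x)$. Dominated convergence gives $F_\nu(gx)=F_\nu(x)$. Hence $F_\nu$ is constant, and $\supp\nu$ consists of affine functions by Lemma~\ref{lem:average}.

For each $r\in\RR$, the map $f\mapsto\max(f,r)$ is a continuous equivariant self-map of $\sC(X)$, and the above applies to the image of $\nu$. Thus $\max(f,r)$ is affine for all $f\in\supp\nu$ and all $r$. Suppose that $f(x)<f(y)$ and take $r=(f(x)+f(y))/2$. At $x$, at the midpoint and at $y$, the function $\max(f,r)$ takes the values $r$, $r$ and $f(y)>r$. This is a contradiction.
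\end{proof}

\subsection{Subgroups of finite covolume}
Observe that the invariant measure on $G/\Gamma$ has full support, by transitivity.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
For~(i) we may assume that $X$ is $G$-minimal. Let $Y$ be a non-empty closed convex $\Gamma$-invariant set. The map $G/\Gamma\to\sC(X)$ given by $g\Gamma\mapsto d(\cdot,gY)$ is equivariant, and it is continuous since $d(x,gY)=d(g\inv x,Y)$. Hence $d(\cdot,Y)$ lies in the support of an invariant Radon probability measure. It is constant by Theorem~\ref{thm:random}, and so $Y=X$.

\smallskip
For~(ii), let $Y$ be $\Gamma$-minimal and fix $y_0\in Y$. The map $G/\Gamma\to\sC(Y)$ given by $g\Gamma\mapsto d(\cdot,gY)|_Y$ is continuous and $\Gamma$-equivariant. We apply Theorem~\ref{thm:random} \emph{to the action of $\Gamma$ on $Y$} and find that, for every $g\in G$, the function $d(\cdot,gY)$ is constant on $Y$. Its value is
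$$\ell(g):=d(y_0,gY)=\inf\{d(y,gy'):y,y'\in Y\}.$$
The function $\ell$ is continuous, vanishes on $\Gamma$ and satisfies $\ell(g\inv)=\ell(g)$. Projecting $y_0$ first to $gY$ and then to $ghY$, we see that $\ell(gh)\leq\ell(g)+\ell(h)$.

Choose $R$ so large that $B=\{g\Gamma:\ell(g)\leq R\}$ has measure $>1/2$. For any $g\in G$ the sets $gB$ and $B$ meet, so that $g\in h'\Gamma h\inv$ with $\ell(h),\ell(h')\leq R$. Thus $\ell\leq 2R$. It follows that the closed convex hull $C_0$ of $GY$ lies in the closed $2R$-neighbourhood of $Y$.

Let $C\se C_0$ be non-empty, closed, convex and $G$-invariant. The function $d(\cdot,C)$ is constant on $Y$ by minimality, and its value there is at most $2R$. Hence every such $C$ meets the closed ball of radius $2R$ around $y_0$. By~(F2) and Zorn's lemma, $C_0$ contains a $G$-minimal set $M$. This set is $\Gamma$-minimal by~(i). Finally, any two $\Gamma$-minimal sets are parallel, because the distance to either of them is convex and $\Gamma$-invariant.
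\end{proof}

\begin{remark}
The only property of $X$ used for Theorem~\ref{thm:random} and Theorem~\ref{thm:minimal}(i) is the convexity of the distance to a convex set. Both statements therefore hold for Busemann spaces, and for affine isometric actions on normed spaces with the linear notion of convexity.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:unique}]
By Theorem~\ref{thm:minimal}(i), $\Gamma$ acts minimally on $X$. We claim that any continuous affine map $\tau:X\to X$ commuting with $\Gamma$ is the identity. Its displacement function is convex and $\Gamma$-invariant, hence constant, so $\tau$ preserves distances by Lemma~\ref{lem:clifford}. Its image is closed, convex and $\Gamma$-invariant, so $\tau$ is onto. The claim follows from~(F1), and it contains the statement on the centraliser.

Use the given isometry to identify $X'$ with $X$. We then have two $G$-actions on $X$ which agree on $\Gamma$; consider their product on $X\times X$. The diagonal $\Delta$ is $\Gamma$-minimal, hence parallel to a $G$-minimal set $M$. The nearest point projection $\Delta\to M$ is a $\Gamma$-equivariant surjective isometry~\cite[II.2.12]{BH}. Its two components are continuous affine maps $X\to X$ commuting with $\Gamma$, so both are the identity. Thus $\Delta=M$ is $G$-invariant, which means that the two actions coincide.
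\end{proof}

\section{Fixed points at infinity}
We shall deduce Theorem~\ref{thm:infinity} from the following counterpart of Theorem~\ref{thm:random} for functions modulo constants. Again, $G$ is an abstract group.

\begin{thm}\label{thm:random0}
Suppose that the $G$-action on $X\cong E\times X_0$ is geometrically dense and let $\nu$ be a $G$-invariant Radon probability measure on $\sC_0(X)$.

Then every element of $\supp\nu$ is, up to a constant, of the form $(e,y)\mapsto\langle v,e\rangle$ with $v\in E\fin$.
\end{thm}

\subsection{Convex functions invariant up to constants}
A convex function which decreases at a linear rate singles out a point at infinity. This principle is well known, compare~\cite{KM} and~\cite[\S\,4]{CL}; we prove the version that we need.

\begin{lem}\label{lem:character}
Let $F\in\sC(X)$ and $\chi:G\to\RR$ satisfy $F(gx)=F(x)+\chi(g)$ for all $g$ and $x$. If $\chi\neq0$, then $G$ fixes a point in $\bd X$.
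\end{lem}

\begin{proof}
Assume $F(x_0)=0$ and write $|y|=d(x_0,y)$. The map $\chi$ is a homomorphism, so there is $g$ with $\chi(g)<0$. We have $F(g^nx_0)=n\chi(g)$ and $n|\chi(g)|\leq|g^nx_0|\leq n|gx_0|$. Therefore
$$\sigma:=\limsup_{|y|\to\infty}\frac{-F(y)}{|y|}$$
belongs to $(0,1]$. Call a sequence $(y_n)$ \emph{steep} if $|y_n|\to\infty$ and $-F(y_n)/|y_n|\to\sigma$.

\smallskip\noindent\emph{We claim that every steep sequence converges to a point of $\bd X$.}\smallskip

Let $y_n(r)$ be the point of $[x_0,y_n]$ at distance $r$ from $x_0$. Fix $r>0$ and $0<\eps<\sigma/2$. There is a constant $C$ such that $-F(y)\leq(\sigma+\eps)|y|+C$ for all $y$. Choose $R\geq\max(r,C/\eps)$. By convexity, $F(y_n(R))\leq-(\sigma-\eps)R$ for large $n$. Hence, for large $n$ and $k$, the midpoint $m$ of $y_n(R)$ and $y_k(R)$ satisfies
$$(\sigma-\eps)R\leq -F(m)\leq(\sigma+\eps)|m|+\eps R.$$
In other words $|m|\geq qR$, where $q=(\sigma-2\eps)/(\sigma+\eps)$. The convexity of the metric and~\eqref{eq:CN} now give
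$$d(y_n(r),y_k(r))\leq\frac rR\,d(y_n(R),y_k(R))\leq 2r\sqrt{1-q^2}.$$
Since $q\to1$ as $\eps\to0$, the sequence $(y_n(r))$ is Cauchy. The limits form a geodesic ray as $r$ varies, which proves the claim.

\smallskip
Two steep sequences can be interleaved, so they have the same limit $\xi$. As $G$ sends steep sequences to steep sequences, it fixes $\xi$.
\end{proof}

\subsection{Affine functions and the Euclidean factor}
Let $\sA(X)$ be the Banach space of Lipschitz affine functions $X\to\RR$ modulo constants, normed by the best Lipschitz constant. The next result is due to Lytchak and Schroeder~\cite[\S\,4]{LS}. We include a short proof that avoids tangent cones.

\begin{prop}\label{prop:hilbert}
$\sA(X)$ is a Hilbert space.
\end{prop}

\begin{proof}
Let $f,h\in\sA(X)$ and put $S=\|f\|^2+\|h\|^2$ and $S'=\|f+h\|^2+\|f-h\|^2$. It suffices to show $S'\geq2S$, since the same inequality for the pair $f+h$, $f-h$ then yields the parallelogram law. We may assume $f,h\neq0$.

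Let $0<\eps<1$. An affine function has constant slope on each segment. Thus, for small $t>0$, there are points $x,x',y,y'$ with
\begin{align*}
d(x,x')&=t\|f\|, & f(x')-f(x)&\geq(1-\eps)t\|f\|^2,\\
d(y,y')&=t\|h\|, & h(y')-h(y)&\geq(1-\eps)t\|h\|^2.
\end{align*}
Let $m_1,\dots,m_4$ be the midpoints of $[x,y]$, $[x',y]$, $[x',y']$, $[x,y']$. The quadrilateral that they form has two sides of length at most $t\|f\|/2$ and two of length at most $t\|h\|/2$. Hence $d(m_1,m_3)^2+d(m_2,m_4)^2\leq t^2S/2$. On the other hand,
\begin{multline*}
\big[(f+h)(m_3)-(f+h)(m_1)\big]+\big[(f-h)(m_2)-(f-h)(m_4)\big]\\
=f(x')-f(x)+h(y')-h(y)\geq(1-\eps)tS.
\end{multline*}
The Cauchy--Schwarz inequality gives $(1-\eps)^2t^2S^2\leq S't^2S/2$, and we let $\eps\to0$.
\end{proof}

We can now state the splitting principle. Finite dimension is essential in it, see Example~\ref{ex:cone}.

\begin{prop}\label{prop:splitting}
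Suppose that $G$ acts minimally on $X$. If $\sA(X)$ contains a non-zero finite-dimensional $G$-invariant subspace, then $X$ has a non-trivial Euclidean factor.
\end{prop}

The proof uses an elementary observation.

\begin{lem}\label{lem:interior}
Let $\Omega\subsetneq\RR^n$ be a convex set with non-empty interior. Then the function $w\mapsto-d(w,\RR^n\setminus\Omega)$ is continuous, convex and non-constant on $\Omega$.
\end{lem}

\begin{proof}
A convex combination of two balls in $\Omega$ (possibly reduced to points) is a ball in $\Omega$ whose radius is the same combination of the radii; this gives convexity. The function is negative in the interior and tends to zero at any boundary point.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:splitting}]
Let $U\se\sA(X)$ be the given subspace. Its dual $W$ is a finite-dimensional Euclidean space with an orthogonal representation $\pi$ of $G$. Define
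$$\Phi:X\to W,\qquad \Phi(x)(f)=f(x)-f(x_0).$$
This map is affine and $1$-Lipschitz, and $\Phi(gx)=\pi(g)\Phi(x)+\Phi(gx_0)$. It is thus equivariant for an affine isometric action on $W$.

\smallskip\noindent\emph{We claim that $\Phi$ is onto.}\smallskip

The invariant convex set $\Omega=\Phi(X)$ contains $0$. It spans $W$, since no non-zero element of $U$ vanishes on it. So it has non-empty interior. If $\Omega\neq W$, composing $\Phi$ with the function of Lemma~\ref{lem:interior} yields a non-constant invariant continuous convex function on $X$. This proves the claim.

\smallskip
All fibres of $\Phi$ are therefore non-empty closed convex sets. Since $\Phi$ is affine and the metric is convex, the function $D(x,v)=d(x,\Phi\inv(v))$ is convex on $X\times W$. It is $1$-Lipschitz in $x$. It is continuous in $v$, being finite and convex on a finite-dimensional space. Hence it is jointly continuous. It follows that
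$$\varphi(x,w)=D\big(x,\Phi(x)+w\big)$$
is continuous on $X\times W$ and convex in $x$. Moreover $\varphi(gx,\pi(g)w)=\varphi(x,w)$. Let $B$ be the closed unit ball of $W$.

\smallskip\noindent\emph{We claim that for $w\in B$ the number $\varphi(x,w)$ does not depend on $x$.}\smallskip

Integrating against Lebesgue measure, we obtain a function $\Psi(x)=\int_B\varphi(x,w)^2\,dw$ which is continuous, convex and $G$-invariant. It is thus constant. If $m$ is the midpoint of $x,y\in X$, then
$$\varphi(m,w)^2\leq\tfrac12\varphi(x,w)^2+\tfrac12\varphi(y,w)^2-\tfrac14\big(\varphi(x,w)-\varphi(y,w)\big)^2.$$
Consequently $\int_B(\varphi(x,w)-\varphi(y,w))^2\,dw=0$, and the claim follows by continuity.

\smallskip
For $w\in B$, write $\varphi(w)$ for this common value and let $\tau_w(x)$ be the projection of $x$ to the fibre over $\Phi(x)+w$. The map $\tau_w$ has constant displacement $\varphi(w)\geq\|w\|$.

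This map is affine. Indeed, let $c$ be a geodesic and let $c'$ be the geodesic from $\tau_wc(0)$ to $\tau_wc(1)$. Then $\Phi(c'(t))=\Phi(c(t))+w$ and $d(c(t),c'(t))\leq\varphi(w)$. By uniqueness of projections, $c'(t)=\tau_wc(t)$.

It is also bijective. Indeed, $x$ lies in the fibre over $\Phi(\tau_wx)-w$, whence $\varphi(-w)\leq\varphi(w)$. By symmetry we have equality, and then $\tau_{-w}\tau_wx=x$ by uniqueness again. Likewise $\tau_w\tau_{-w}x=x$.

By Lemma~\ref{lem:clifford}, $\tau_w$ is a Clifford translation. It is non-trivial for $w\neq0$, and we conclude by~(F1).
\end{proof}

\subsection{Density}
We now assemble these ingredients.

\begin{proof}[Proof of Theorem~\ref{thm:random0}]
The invariance of $\nu$ gives $F_\nu(gx)=F_\nu(x)+F_\nu(gx_0)$. By Lemma~\ref{lem:character}, $F_\nu$ is $G$-invariant, hence constant. Lemma~\ref{lem:average} shows that $\supp\nu$ lies in the unit ball of $\sA(X)$.

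The functionals $f\mapsto f(x)-f(x_0)$ separate the points of the Hilbert space $\sA(X)$, so they span a dense subspace of its dual. Hence each functional $\langle\cdot,u\rangle$ is, on the unit ball, a uniform limit of their linear combinations. In particular it is continuous on $\supp\nu$. We may thus consider the usual covariance operator $T$ on $\sA(X)$, defined by
$$\langle Tu,u'\rangle=\int\langle f,u\rangle\langle f,u'\rangle\,d\nu(f).$$
It is positive and commutes with $G$. By Bessel's inequality, $\sum_i\langle Tu_i,u_i\rangle\leq1$ for every finite orthonormal family. So $T$ has finite trace and is compact. Therefore $(\ker T)^\perp$ is the closed span of finite-dimensional eigenspaces, which are $G$-invariant. If $u\in\ker T$, then $\langle\cdot,u\rangle^2$ has zero integral and hence vanishes on $\supp\nu$. Thus $\supp\nu\se(\ker T)^\perp$.

It remains to locate the finite-dimensional invariant subspaces. An affine function on $E\times X_0$ satisfies $f(e,y)+f(e',y')=f(e,y')+f(e',y)$, since both pairs of points have the same midpoint. Hence $\sA(X)=\sA(E)\oplus\sA(X_0)$ equivariantly, and $\sA(E)$ is isometrically identified with $E$ by the inner product. The $G$-action on $X_0$ is minimal. By Proposition~\ref{prop:splitting}, any finite-dimensional invariant subspace of $\sA(X)$ has zero image in $\sA(X_0)$. We conclude that $(\ker T)^\perp\se E\fin$.
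\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:infinity} and~\ref{thm:main}]
Let $\xi\in\bd X$ be fixed by $\Gamma$ and let $b\in\sC_0(X)$ be its Busemann function. The map $g\Gamma\mapsto gb$ is well defined, continuous and equivariant, so $b$ lies in the support of an invariant Radon probability measure. By Theorem~\ref{thm:random0}, we have $b(e,y)=\langle v,e\rangle$ up to a constant, with $v\in E\fin$ and $\|v\|\leq1$. Now $b$ decreases at unit speed along a unit speed ray pointing to $\xi$. The $E$-component of this ray must then have velocity $-v$, of norm one, and its $X_0$-component must be constant. Thus $\xi\in\bd E\fin$.

This proves Theorem~\ref{thm:infinity}. Combined with Theorem~\ref{thm:minimal}(i), it gives Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
Clearly (i) implies~(ii).

Suppose that (iii) fails for some $W$. Then $G$ has a continuous affine isometric action on $W$ with the given linear part and without fixed point. It has no fixed point at infinity since $W^G=0$, so there is a minimal set $\Omega$ by~(F4). The affine hull of $\Omega$ is invariant and is not a point; by irreducibility it is $W$. Lemma~\ref{lem:interior} now forces $\Omega=W$. Thus $G$ is geometrically dense, whereas $\Gamma$ fixes a point at infinity. So (ii) fails.

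Finally, suppose that (i) fails for some space $X$. By Theorems~\ref{thm:minimal} and~\ref{thm:infinity}, the linear action of $\Gamma$ fixes a non-zero vector of $E\fin$. This vector has non-zero orthogonal projection to some irreducible finite-dimensional subrepresentation $W$, so that $W^\Gamma\neq0$. The representation $W$ is non-trivial because $G$ fixes no point of $\bd E$. The projection $X\to E\to W$ is equivariant for an affine action on $W$. That action has no fixed point, since the fibre above it would contradict minimality. Hence $\mathrm{H}^1(G,W)\neq0$ and (iii) fails.
\end{proof}

\subsection{An example}
For proper spaces without Euclidean factor, no co-amenable subgroup of a geometrically dense group fixes a point at infinity~\cite[Proposition~2.1]{CMd}. The following example shows that, in general, an invariant mean on $G/\Gamma$ cannot replace the invariant measure. It is in the spirit of the actions with dense orbits studied in~\cite{CTV}.

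\begin{example}\label{ex:cone}
Let $a=(a_n)_{n\in\NN}$ be a sequence of non-negative rational numbers in which each such number occurs infinitely often. Set
$$X=\{x\in a+\ell^2(\NN):\ x_n\geq0\text{ for all }n\}.$$
This closed convex subset of an affine Hilbert space contains no line, so it has no Euclidean factor. Nevertheless each coordinate is a non-constant affine function. The amenable group $G$ of finitely supported permutations of $\NN$ acts on $X$. The boundary $\bd X$ is the set of non-negative unit vectors of $\ell^2(\NN)$, and none of them is fixed by $G$.

We check that the orbit of $a$ is dense. The points $x\in X$ which have rational coordinates and differ from $a$ only on a finite set $I$ are dense in $X$. Fix such an $x$ and an integer $k\geq1$. For each $i\in I$ choose indices $i_1,\dots,i_k$ with $a_{i_j}=a_i+\frac jk(x_i-a_i)$, all chosen indices being distinct and outside $I$. Moving the entries of $a$ along the cycles $i\to i_1\to\dots\to i_k\to i$ produces a point at distance $\|x-a\|/\sqrt k$ from $x$.

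As the action is isometric, every orbit is dense. Thus $G$ is geometrically dense, although its trivial subgroup is co-amenable and fixes all of $\bd X\neq\varnothing$.
\end{example}

\section{Normal and random subgroups}
\subsection{Invariant random subgroups}
We follow the strategy of~\cite{DGLL}, with Theorem~\ref{thm:random} as the new input.

\begin{proof}[Proof of Theorem~\ref{thm:IRS}]
The space $X$ is the closed convex hull of a $G$-orbit, hence separable. So $\sC(X)$ is a Polish space whose Borel structure is generated by the evaluations, and its Borel probability measures are Radon.

For a closed subgroup $H$, let $C_H(y)$ be the closed convex hull of $Hy$ and put $\rho_H(x,y)=d(x,C_H(y))$. This is $1$-Lipschitz in each variable, because $C_H(y')$ lies in the closed $d(y,y')$-neighbourhood of $C_H(y)$. It is upper semi-continuous in $H$. Indeed, if $H_n\to H$, the limits of convergent sequences $z_n\in C_{H_n}(y)$ form a closed convex set containing $Hy$.

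Let $Z_H$ be the union of all $H$-minimal sets. We claim that
$$x\in Z_H\quad\Longleftrightarrow\quad\rho_H(x,y)\leq\rho_H(y,x)\ \text{ for all }y\in X.$$
If $C_H(x)$ is minimal, then $d(\cdot,C_H(y))$ is constant on it, with value at most $d(y,C_H(x))$. Conversely, the inequality shows that $y\in C_H(x)$ implies $x\in C_H(y)$, so that $C_H(x)$ is minimal.

It suffices to test countably many $y$, so $\{(H,x):x\in Z_H\}$ is a Borel set. Hence the invariant set $S=\{H:Z_H\neq\varnothing\}$ and the sets $\{H\in S:d(x,Z_H)<r\}$ are analytic, and thus $\mu$-measurable. If $\mu(S)=0$ we are done. Otherwise, push the normalised restriction of $\mu$ to $S$ forward under the equivariant map $H\mapsto d(\cdot,Z_H)\in\sC(X)$; here we use~(F3). Theorem~\ref{thm:random} shows that $Z_H=X$ for almost every $H\in S$, and~(F3) provides the splitting.
\end{proof}

\subsection{Splittings of spaces without affine functions}
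To make the space in Theorem~\ref{thm:counter} irreducible, we shall pass to a factor. The de Rham theorems of~\cite{FL} and~\cite[Theorem~1.9]{CMs} have finite-dimensionality assumptions, so we use the following substitute. A \textbf{leaf} of a product is a subset obtained by fixing all coordinates but one.

\begin{lem}\label{lem:deRham}
Suppose that $\sA(X)=0$.
\begin{enumerate}
\item Given two splittings $X=A\times B=C\times D$, every leaf $A\times\{b\}$ is the product of its projections to $C$ and to $D$.
\item If $X=X_1\times\dots\times X_k$, where the $X_i$ are irreducible and are not points, then $\Isom(X_1)\times\dots\times\Isom(X_k)$ has finite index in $\Isom(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a point $o$ in the given leaf and identify the four factors with their leaves through $o$. The projections $p_A,p_B,p_C,p_D:X\to X$ are affine and $1$-Lipschitz, and they fix $o$. The quantity~\eqref{eq:CN} is additive in products and vanishes for constant geodesics. Therefore $\delta(z,p_Ac)=\delta(p_Az,p_Ac)$, similarly for the other factors, and
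$$\delta(z,c)=\delta(z,p_Ac)+\delta(z,p_Bc)=\delta(z,p_Cc)+\delta(z,p_Dc).$$
Let $c$ be a geodesic in $A$, let $b\in B$ and put $z=(c(0),b)\in A\times B$. Then
$$0\leq\delta(b,p_Bp_Cc)=\delta(z,p_Bp_Cc)\leq\delta(z,p_Cc)\leq\delta(z,c)=\delta(c(0),c)=0.$$
Thus $\psi=p_Bp_Cp_A$ satisfies $\delta(b,\psi c)=0$ for all $b\in B$ and all geodesics $c$ of $X$. It follows that
$$f_b(x)=d(b,\psi x)^2-d(o,\psi x)^2$$
is an affine function on $X$. It is Lipschitz by~\eqref{eq:quad}, hence constant. Given $x$, choose $b=\psi x$. Then $f_b(x)=-d(o,b)^2$ and $f_b(o)=d(o,b)^2$, so that $\psi x=o$.

We have shown $p_C(A)\se A$. That is, for any $x$ in the leaf, the point having the $C$-coordinate of $x$ and the $D$-coordinate of $o$ is again in the leaf. Since $o$ was an arbitrary point of the leaf, (i) follows.

\smallskip
(ii) Let $g\in\Isom(X)$ and let $Y$ be a leaf. The set $gY$ is a leaf of another splitting, and its projection to some $X_j$ is not a point. By~(i) and irreducibility, $gY$ lies in a leaf $Y'$ of index $j$. For the same reason $g\inv Y'$ lies in a leaf. That leaf contains $Y$ and so equals $Y$; hence $gY=Y'$. Two leaves are parallel exactly when they have the same index. Thus $\Isom(X)$ permutes the $k$ families of leaves, and the kernel of this permutation action acts componentwise.
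\end{proof}

\subsection{Subgroups of Thompson's group $V$}
Let $K=\{0,1\}^{\NN}$ be the Cantor set. By a \textbf{chart} we mean an injective map $\phi:K\to K$ for which $K$ can be partitioned into finitely many cylinders $uK$ on each of which $\phi$ replaces the prefix: $\phi(uw)=u'w$. Thompson's group $V$ is the group of bijective charts. It is finitely generated~\cite{CFP}, and any proper cylinder can be sent to any other by an element of $V$. In particular $V$ preserves no probability measure on $K$.

To \textbf{split} a chart $\phi$ is to replace it by the two charts $w\mapsto\phi(0w)$ and $w\mapsto\phi(1w)$. Consider the cube complex $\mathfrak X$ whose vertices are the finite sets $P$ of charts whose images partition $K$. Each subset $Q\se P$ determines a $|Q|$-cube, whose vertices are obtained from $P$ by splitting some of the members of $Q$. The group $V$ acts on $\mathfrak X$ by post-composition. It is a theorem of Farley that $\mathfrak X$ is a \cat cube complex (\cite{Farley05}; see also~\cite{Farley25}).

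A vertex consisting of $n$ charts has $n$ neighbours obtained by splitting and $n(n-1)$ obtained by the inverse operation. So $\mathfrak X$ is locally finite. The stabiliser of a vertex $P$ acts faithfully on the finite set $P$, and hence all point stabilisers in $V$ are finite.

Let $\sH$ be the set of hyperplanes of $\mathfrak X$. Each hyperplane has two sides, and the combinatorial distance between two vertices is the number of hyperplanes separating them~\cite{Sageev}. Opposite edges of a square split the same chart, in the same direction. Therefore each $h\in\sH$ has a well-defined chart $\phi_h$ and a transverse orientation, both compatible with the $V$-action. Let $t_h:\mathfrak X\to[0,1]$ be the oriented coordinate transverse to $h$ on the cubes crossed by $h$, extended by $0$ and $1$ on the two sides. Put
$$u(x,y)=\big(t_h(y)-t_h(x)\big)_{h\in\sH}\ \in\ \ell^2(\sH).$$
This map is equivariant and satisfies $u(x,z)=u(x,y)+u(y,z)$. We have $\|u(x,y)\|=d(x,y)$ when $x,y$ lie in a common cube, and hence $\|u(x,y)\|\leq d(x,y)$ in general.

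Take for $x_0$ a vertex. A cube containing $x$ has a vertex $P$ that lies on the same side as $x_0$ of every hyperplane crossing this cube. Each hyperplane separating $P$ from $x_0$ then contributes $1$ to $\|u(x_0,x)\|^2$. By local finiteness, we deduce:
\begin{equation}\label{eq:proper}
\text{for all $R$, the set }\{x:\|u(x_0,x)\|\leq R\}\text{ is covered by finitely many cubes.}
\end{equation}
In particular, $\mathfrak X$ is a proper metric space.

Farley proved that $V$ has no fixed point in $\bd\mathfrak X$, also using this map to Hilbert space~\cite[Corollary~7.2]{Farley08}. We need a version for subgroups.

\begin{prop}\label{prop:V}
A subgroup $G<V$ that fixes a point in $\bd\mathfrak X$ preserves a probability measure on $K$.
\end{prop}

\begin{proof}
Let $c$ be the ray from $x_0$ to the fixed point and set $u_n=u(x_0,c(n))$. By~\eqref{eq:proper}, $\|u_n\|\to\infty$. For $g\in G$ we have
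$$\|gu_n-u_n\|\leq d(gx_0,x_0)+d(gc(n),c(n))\leq2\,d(gx_0,x_0).$$
The probability measures $p_n=u_n^2/\|u_n\|^2$ on $\sH$ thus satisfy
$$\|gp_n-p_n\|_1\leq2\,\|gu_n-u_n\|/\|u_n\|\longrightarrow0.$$
Push them forward under the equivariant map $\sH\to K$ given by $h\mapsto\phi_h(000\cdots)$. Any weak-$*$ accumulation point of the resulting measures is $G$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identify $K$ with $\ZZ/2\times K$ by separating the first letter. For $v\in V$ and for a locally constant function $a:K\to\ZZ/2$, the transformations
$$(i,w)\mapsto(i,vw)\qquad\text{and}\qquad(i,w)\mapsto(i+a(w),w)$$
belong to $V$. Those of the second kind form an infinite elementary Abelian $2$-group $L$, and together they generate a group $G\cong L\rtimes V$. (Such groups are familiar as centralisers in $V$, see~\cite{Bleak}.) The group $G$ is finitely generated, since $L$ is generated by the indicator functions of proper cylinders and these are all conjugate.

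A $G$-invariant probability measure on $\ZZ/2\times K$ would project to a $V$-invariant one on $K$. By Proposition~\ref{prop:V}, $G$ therefore has no fixed point in $\bd\mathfrak X$. By~(F4) there is a $G$-minimal set $X\se\mathfrak X$. Write $X\cong E\times X_0$ as in~(F1), where $E$ is finite-dimensional by properness. The $G$-action on $X_0$ is geometrically dense.

\smallskip\noindent\emph{The image of $L$ in $\Isom(X_0)$ is infinite.}\smallskip

Indeed, $L$ acts on $X$ with finite kernel. On the other hand, a finite elementary Abelian $2$-subgroup of $\Isom(E)$ fixes a point and is diagonalisable, so its order is at most $2^{\dim E}$. Hence the image of $L$ in $\Isom(E)$ is finite.

\smallskip\noindent\emph{We have $\sA(X_0)=0$, and $X_0$ is a finite product of irreducible spaces.}\smallskip

View $X_0$ as a closed convex subset of $\mathfrak X$ and pick $x\in X_0$. Let $Q_1,\dots,Q_s$ be the cubes containing $x$. The sets $X_0\cap Q_j$ are convex subsets of finite-dimensional Euclidean spaces, and their union is a neighbourhood of $x$ in $X_0$. An affine function is determined by its restriction to that neighbourhood. So $\sA(X_0)$ is finite-dimensional, and it vanishes by Proposition~\ref{prop:splitting}. Next, if $X_0$ is a product of $k$ factors that are not points, then this neighbourhood contains a small Euclidean $k$-cube. Comparing Hausdorff dimensions gives $k\leq\max_j\dim Q_j$. In a splitting with $k$ maximal, all factors are irreducible.

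\smallskip
By Lemma~\ref{lem:deRham}, a finite index subgroup $G_0<G$ acts componentwise on this product. It is geometrically dense on $X_0$ by Theorem~\ref{thm:main}, and therefore on each factor. Choose a factor $Z$ on which $L\cap G_0$ has infinite image. Let $N\lhd\Lambda$ be the images of $L\cap G_0$ and of $G_0$ in $\Isom(Z)$. The space $Z$ is proper and irreducible, and $Z\neq\RR$ because $X_0$ has no Euclidean factor. The group $\Lambda$ is finitely generated and geometrically dense.

Suppose that $M\se Z$ is an $N$-minimal set. Each element of $N$ has order at most two, so it fixes a point of $M$. Its fixed set in $M$ is closed, convex and $N$-invariant, hence is all of $M$. Thus the $\Lambda$-invariant closed convex set $Z^N$ is non-empty, and so equals $Z$. This is absurd, as $N$ is a non-trivial subgroup of $\Isom(Z)$. Hence $N$ has no minimal set, and it fixes a point in $\bd Z$ by~(F4).
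\end{proof}

\section{Two questions}
Theorem~\ref{thm:IRS} says nothing about fixed points at infinity, and the normal subgroup in Theorem~\ref{thm:counter} is not minimal. We do not know whether the second half of geometric density can fail on its own.

\begin{question}
Let $X\neq\RR$ be an irreducible complete \cat space and let $G<\Isom(X)$ be geometrically dense. Can a normal subgroup of $G$ act minimally and yet fix a point in $\bd X$?
\end{question}

Theorem~\ref{thm:minimal}(i) only needs the convexity of the metric, whereas our treatment of the boundary relies on the Hilbert structure of $\sA(X)$.

\begin{question}
Does Theorem~\ref{thm:main} hold for complete uniformly convex Busemann spaces without non-trivial Clifford translations?
\end{question}

\end{document}
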